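\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Adjoint systems and Mori dream elliptic surfaces]
{Adjoint systems and Mori dream Jacobian elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi\colon X\to\PP^1$ be a complex Jacobian elliptic surface with finitely
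many sections and $\chi=\chi(\OO_X)\ge3$. When the reducible fibers have types
$I_{n_1},\ldots,I_{n_s}$, Laface, Li and Liu showed that the Mori cone is
spanned by the zero section and the fiber components exactly when
\[
 \delta(\pi):=\sum_{i=1}^s\frac{\lfloor n_i^2/4\rfloor}{n_i}\le\chi,
\]
and that $X$ is a Mori dream surface when $\sum_i n_i\le2\chi+3$. We deduce
both statements from one inequality for intersection numbers. Semiampleness
follows by applying it to the members of an adjoint system $|K_X+Z|$, with no
need to list facets or to estimate genera of cycles. The proof allows fibers
of every Kodaira type, and it gives the Mori dream property under the weaker
hypothesis $\delta(\pi)\le\chi/2+1$. We also shorten the construction of Mori
dream surfaces of Kodaira dimension one with any Picard number $\rho\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

The Mori dream spaces of Hu and Keel \cite{HK00} are characterized by finite
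generation of the Cox ring. On a smooth projective surface with $q=0$, this
amounts to two conditions: finitely many curves span the effective cone, and
nef divisors are semiample \cite[Corollary~2.6]{AHL10}.

These conditions have been verified for many rational surfaces
\cite{AL11,TVV11}, for K3 surfaces with finite automorphism group
\cite{AHL10}, and for some surfaces of general type \cite{KL19}. In Kodaira
dimension one, Laface, Li and Liu \cite{LLL26} found a numerical criterion and
used it to produce examples of every Picard number $\rho\ge2$. The purpose of
this paper is to give a simpler proof of their criterion and of this
application.

Let $\pi\colon X\to\PP^1$ be a Jacobian elliptic surface over $\mathbb C$, with
zero section $C_0$, a smooth fiber $F$, and reducible fibers $F_1,\ldots,F_s$,
where $s\ge0$. As in \cite{LLL26}, the \emph{fibration cone} $\mathcal C_\pi$
is the convex cone spanned by $C_0$, $F$ and the components of the $F_i$. We
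call these curves its \emph{generators}; of course $F$ is redundant if
$s\ge1$. Write $F_i=\sum_T\mu_TT$, let $A_i$ be the Cartan matrix formed by the
components of $F_i$ disjoint from $C_0$, and define
\[
 \delta_i:=\max_{T\subset F_i,\ T\cdot C_0=0}\frac{(A_i^{-1})_{TT}}{\mu_T^2},
 \qquad
 \delta(\pi):=\sum_{i=1}^s\delta_i.
\]
For a fiber of type $I_n$, all $\mu_T$ equal one and the diagonal entries of
$A_i^{-1}$ are $k(n-k)/n$ with $0<k<n$. In that case
\begin{equation}
\label{eq:In}
 \delta_i=\frac{\lfloor n^2/4\rfloor}{n}\le\frac n4,
\end{equation}
so $\delta(\pi)$ extends the invariant used in \cite{LLL26}.

\begin{theorem}
\label{criterion-thm}
Let $\pi\colon X\to\PP^1$ be a Jacobian elliptic surface whose Mordell--Weil
group is finite, and assume that $\chi:=\chi(\OO_X)\ge3$.
\begin{enumerate}
\item One has $\NE(X)=\mathcal C_\pi$ if and only if $\delta(\pi)\le\chi$.
\item If $\delta(\pi)\le\chi/2+1$, then $X$ is a Mori dream surface. In
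particular, this holds if the reducible fibers have types
$I_{n_1},\ldots,I_{n_s}$ and $\sum_i n_i\le2\chi+4$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.1]{LLL26}, where the reducible fibers are of
type $I_n$ and the second assertion requires $\sum_i n_i\le2\chi+3$. The proof
given there determines the facets of $\mathcal C_\pi$, bounds the arithmetic
genus of every cycle on each nonvertical facet, and concludes with Artin's
rationality criterion and the block theorem of \cite{ADHL15}. For semistable
fibrations, Laface and Li later reached the bound $2\chi+4$, first for even
$n_i$ \cite[Theorem~1.4]{LL26a} and then in general \cite{LL26b}. The latter
paper starts from the cone theorem of \cite{LLL26} and constructs minimal
generators of the Cox ring, which our argument does not provide.

Our proof rests on the inequality
\begin{equation}
\label{eq:intro}
 D\cdot D'\ge\bigl(\chi-\delta(\pi)\bigr)(D\cdot F)(D'\cdot F)
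 \qquad(D,D'\in\mathcal C_\pi^\vee),
\end{equation}
which comes from the convexity of a Euclidean ball. For $D$ extremal and $D'$
a curve, it already occurs in the proof of \cite[Theorem~1.1(1)]{LLL26}. The
new point is that \eqref{eq:intro} also gives semiampleness. Suppose that $D$
is big and nef and that $Z$ is effective with $D\cdot Z=0$. A member of
$|K_X+Z|$ has $D$-degree $(\chi-2)(D\cdot F)$, whereas by \eqref{eq:intro} a
horizontal curve other than $C_0$ has $D$-degree at least
$2(\chi-\delta(\pi))(D\cdot F)$. When $\delta(\pi)\le\chi/2+1$, such a curve
can lie in a member of $|K_X+Z|$ only if equality holds. It is then
proportional to $D$, and this makes $D$ semiample. If no such curve occurs,
then $Z$ is a fixed part of $|K_X+Z|$, so that $H^1(Z,\OO_Z)=0$, and again $D$
is semiample. All big and nef divisors are treated at once, and the dual graph
of $Z$ plays no role.

The following consequence includes
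\cite[Corollary~1.2, Theorems~4.7 and~6.1]{LLL26}.

\begin{corollary}
\label{rho-cor}
A surface as in Theorem~\ref{criterion-thm} with $\rho(X)\le\chi+4$ is a Mori
dream surface.
\end{corollary}

Finally, we recover the existence theorem \cite[Theorem~1.6]{LLL26}.

\begin{theorem}
\label{existence-thm}
Every integer $\rho\ge2$ is the Picard number of a Jacobian elliptic Mori
dream surface of Kodaira dimension one.
\end{theorem}

The idea of pulling back an elliptic K3 surface, and of using that it carries
only countably many rational curves, is taken from \cite{LLL26}. By choosing a
cyclic base change we avoid the dimension count for spaces of covers, and the
case $\rho=2$ needs no separate construction.

Section~\ref{pre-section} collects the standard facts that we use.
Theorem~\ref{criterion-thm} and Corollary~\ref{rho-cor} are proved in
Section~\ref{proof-section}, and Theorem~\ref{existence-thm} in
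Section~\ref{example-section}. No result of \cite{LL26a,LL26b,LLL26} is used
in the proofs.

\section{Preliminaries}
\label{pre-section}
Surfaces are smooth and projective over $\mathbb C$, curves are integral, and
elliptic fibrations are relatively minimal. Cones lie in
$\NS(X)_{\mathbb R}$, and their duals are taken with respect to the
intersection form.

\subsection{Mori dream surfaces}
If $q(X)=0$, then numerically equivalent divisors become linearly equivalent
after multiplication by a positive integer. We need one direction of
\cite[Corollary~2.6]{AHL10}.

\begin{proposition}
\label{MDS-prop}
Let $X$ be a surface with $q(X)=0$. If finitely many curves span $\NE(X)$ and
every nef divisor is semiample, then $X$ is a Mori dream surface.
\end{proposition}

\subsection{Jacobian elliptic surfaces}
The following facts can be found in \cite[Chapters~5 and~6]{SS19}. Let
$\pi\colon X\to\PP^1$ be a Jacobian elliptic surface with
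$\chi=\chi(\OO_X)>0$. Then
\[
 q(X)=0,\qquad K_X\sim(\chi-2)F,\qquad C^2=-\chi
 \ \text{ for every section }C,
\]
and the Euler numbers of the singular fibers add up to $12\chi$. In
particular, $\kappa(X)=1$ when $\chi\ge3$.

By the Shioda--Tate theorem, $\MW(\pi)$ is the quotient of $\NS(X)$ by the
subgroup generated by $C_0$ and the vertical curves. Let $V_i$ be the real span
of the components of $F_i$ disjoint from $C_0$; their intersection matrix
$-A_i$ is negative definite. If $\MW(\pi)$ is finite, we thus have an
orthogonal decomposition
\begin{equation}
\label{eq:ST}
 \NS(X)_{\mathbb R}=\langle C_0,F\rangle\oplus V_1\oplus\cdots\oplus V_s.
\end{equation}

\subsection{Effective divisors}
Both lemmas below are classical; for the second, see
\cite[Theorem~1.7]{Artin62}.

\begin{lemma}
\label{negativity-lem}
Let $D$ be a divisor on a surface with $D^2>0$, and let $W=P-Q$, where $P$ and
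$Q$ are effective divisors without common components. If $D\cdot Q=0$ and
$W\cdot Q\le0$, then $W$ is effective.
\end{lemma}

\begin{proof}
We have $Q^2=P\cdot Q-W\cdot Q\ge0$. By the Hodge index theorem, $Q$ is
numerically trivial. Being effective, it is zero.
\end{proof}

\begin{lemma}
\label{Pic-lem}
Let $Z$ be a nonzero effective divisor on a surface, with $H^1(Z,\OO_Z)=0$.
A line bundle on $Z$ of degree zero on each component is trivial.
\end{lemma}

\begin{proof}
By GAGA and the exponential sequence, the map
$\operatorname{Pic}(Z)\to H^2(Z,\mathbb Z)$ is injective. This map records the
degrees on the components.
\end{proof}

\section{Adjoint systems and proof of Theorem~\ref{criterion-thm}}
\label{proof-section}
Throughout this section $\pi\colon X\to\PP^1$ is as in
Theorem~\ref{criterion-thm}, and $\delta=\delta(\pi)$. Since distinct curves
meet nonnegatively, every curve which is not a generator of $\mathcal C_\pi$
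belongs to $\mathcal C_\pi^\vee$.

\subsection{The intersection inequality}
On $V_1\oplus\cdots\oplus V_s$ we use the Euclidean norm $\|v\|^2=-v^2$. As
$T$ runs through the components of $F_i$ disjoint from $C_0$, let $\omega_T$
be the basis of $V_i$ with $\omega_T\cdot T=-1$ and $\omega_T\cdot T'=0$ for
the other such components $T'$. For the component meeting $C_0$, put
$\omega_T=0$. The Gram matrix of this basis is $A_i^{-1}$, so
\[
 \delta_i=\max_{T\subset F_i}\|\omega_T/\mu_T\|^2.
\]
Set $H=C_0+\chi F$, so that $H^2=\chi$, $H\cdot F=1$ and $H\cdot C_0=0$. Every
class $D$ satisfies
\begin{equation}
\label{eq:expansion}
 D=(D\cdot F)H+(D\cdot C_0)F-\sum_{i=1}^s v_i,
 \qquad v_i:=\sum_{T\subset F_i}(D\cdot T)\,\omega_T,
\end{equation}
because the difference of the two sides is orthogonal to each summand of
\eqref{eq:ST}.

\begin{proposition}
\label{inequality-prop}
Let $D,D'\in\mathcal C_\pi^\vee$, and put $m=D\cdot F$ and $m'=D'\cdot F$.
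If $m=0$, then $D$ is a nonnegative multiple of $F$. If $m,m'>0$, then
\[
 D\cdot D'\ge(\chi-\delta)\,mm',
\]
and equality implies that $D/m=D'/m'$.
\end{proposition}

\begin{proof}
For each $i$, the numbers $\mu_T(D\cdot T)$ with $T\subset F_i$ are
nonnegative and add up to $m$. If $m=0$, they vanish, and
\eqref{eq:expansion} gives $D=(D\cdot C_0)F$.

For the second statement, rescale so that $m=m'=1$. Then $v_i$ is a convex
combination of the vectors $\omega_T/\mu_T$, whence $\|v_i\|^2\le\delta_i$.
Thus $D=H+cF-v$ with $c\ge0$ and $\|v\|^2\le\delta$, and likewise
$D'=H+c'F-v'$. It follows that
\[
 D\cdot D'=\chi+c+c'+v\cdot v'
 \ge\chi-\delta+c+c'+\tfrac12\|v-v'\|^2.
\]
This is at least $\chi-\delta$, with equality only if $c=c'=0$ and $v=v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion-thm}(1)]
Suppose that $\delta\le\chi$, and let $D\in\mathcal C_\pi^\vee$. Then $D$ is
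nonnegative on the generators by definition, and on all other curves by
Proposition~\ref{inequality-prop}. Hence $\mathcal C_\pi^\vee=\Nef(X)$, that
is, $\mathcal C_\pi=\NE(X)$.

For the converse, choose $T_i\subset F_i$ attaining the maximum $\delta_i$, and
let $D=H-\sum_i\omega_{T_i}/\mu_{T_i}$. Then $D\cdot C_0=0$, $D\cdot F=1$ and
$D\cdot T_i=1/\mu_{T_i}$. The other components of $F_i$ are orthogonal to $D$;
for the one meeting $C_0$, this follows from $D\cdot F_i=1$. So if
$\mathcal C_\pi=\NE(X)$, then $D$ is nef and $\chi-\delta=D^2\ge0$.
\end{proof}

\subsection{Semiampleness of nef divisors}
Two classical devices enter the next proof. Testing rationality by adjoint
curves goes back to Du Val \cite{DuVal34}, and lifting a trivialization from a
thickened exceptional divisor is the method of Artin \cite{Artin62}.

\begin{proof}[Proof of Theorem~\ref{criterion-thm}(2)]
The last sentence of the statement follows from the first by \eqref{eq:In}.
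Assume then that $\delta\le\chi/2+1$, or equivalently
\begin{equation}
\label{eq:hyp}
 2(\chi-\delta)\ge\chi-2.
\end{equation}
Since $\chi\ge3$, we have $\delta<\chi$, so $\NE(X)=\mathcal C_\pi$ by
part~(1). By Proposition~\ref{MDS-prop}, we must show that every nef divisor
$D$ is semiample. If $D\cdot F=0$, this is clear from
Proposition~\ref{inequality-prop} and $q(X)=0$. Let $D\cdot F>0$; the same
proposition gives $D^2>0$.

Let $E_1,\ldots,E_r$ be the generators orthogonal to $D$. If there are none,
$D$ is ample by Kleiman's criterion, so let $r\ge1$. By
Lemma~\ref{negativity-lem}, an integral combination $W$ of the $E_j$ with
$W\cdot E_j\le0$ for all $j$ is effective. Applied to $\pm W$, this shows that
the matrix $(E_j\cdot E_k)$ has trivial kernel. Hence there is an integral
combination $Z$ of the $E_j$ with $Z\cdot E_j<0$ for all $j$, and $Z$ is
effective. For $k\gg0$ the divisor $kD-Z$ is positive on every generator, and
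therefore ample. After replacing $D$ and $Z$ by suitable positive multiples,
we may assume by Serre vanishing that
\[
 D-Z\ \text{ is very ample},\qquad H^1(X,\OO_X(D-Z))=0.
\]
Then $|D|$ has no base points outside $Z$. It remains to find a member of some
system $|kD|$, $k>0$, which is disjoint from $Z$. Put $m=D\cdot F$.

\smallskip
\emph{Case 1: some $G\in|K_X+Z|$ contains a horizontal curve
$\Gamma\ne C_0$.}
Let $d=\Gamma\cdot F$. Proposition~\ref{inequality-prop} gives $\Gamma^2>0$, so
$\Gamma$ is not a section, and $d\ge2$. Since $D$ is nef and $D\cdot Z=0$,
Proposition~\ref{inequality-prop} and \eqref{eq:hyp} yield
\[
 (\chi-2)m=D\cdot G\ge D\cdot\Gamma\ge(\chi-\delta)md\ge(\chi-2)m.
\]
Equality holds throughout, and so $m\Gamma\equiv dD$. In particular
$\Gamma\cdot E_j=0$ for all $j$. As $\Gamma$ is not one of the $E_j$, it is
disjoint from $Z$. Because $q(X)=0$, a multiple of $\Gamma$ is the required
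divisor.

\smallskip
\emph{Case 2: no member of $|K_X+Z|$ contains such a curve.}
Let $G\in|K_X+Z|$. The only possible horizontal component of $W=G-Z$ is $C_0$,
and its coefficient is $W\cdot F=K_X\cdot F=0$. The negative part $Q$ of $W$
is therefore vertical, so $W\cdot Q=K_X\cdot Q=0$. Also $D\cdot Q=0$, since
$Q\le Z$. Lemma~\ref{negativity-lem} gives $G\ge Z$. Thus the natural map
\[
 H^0(X,\OO_X(K_X))\longrightarrow H^0(X,\OO_X(K_X+Z))
\]
is bijective. Its Serre dual is the last arrow in the exact sequence
\[
 0=H^1(X,\OO_X)\to H^1(Z,\OO_Z)\to H^2(X,\OO_X(-Z))\to H^2(X,\OO_X),
\]
and hence $H^1(Z,\OO_Z)=0$. By Lemma~\ref{Pic-lem}, the bundle $\OO_Z(D)$ has
a nowhere vanishing section. This section lifts to $X$ because
$H^1(X,\OO_X(D-Z))=0$, and the lift defines a member of $|D|$ disjoint
from $Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rho-cor}]
The tables of fundamental weights and highest roots in
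\cite[Plates I and IV--VII]{Bourbaki} give the following values.
\[
\begin{array}{c|ccccccc}
 F_i&I_n&III&IV&I_n^*&IV^*&III^*&II^*\\ \hline
 \dim V_i&n-1&1&2&n+4&6&7&8\\
 \delta_i&\lfloor n^2/4\rfloor/n&1/2&2/3&1+n/4&4/3&3/2&1
\end{array}
\]
In each column $2\delta_i\le\dim V_i$. By \eqref{eq:ST} we get
$2\delta\le\rho(X)-2\le\chi+2$, which is the hypothesis of
Theorem~\ref{criterion-thm}(2).
\end{proof}

\section{Examples by cyclic base change}
\label{example-section}
\subsection{An elliptic K3 surface}
We start from a surface studied by Kond\=o \cite{Kondo92}, and recall the
standard computation of its Picard number.

\begin{lemma}
\label{K3-lem}
The elliptic surface $h\colon Y\to\PP^1$ given by $y^2=x^3+x+t^{11}$ is a K3
surface with singular fibers $22I_1+II$ and trivial Mordell--Weil group.
\end{lemma}

\begin{proof}
The discriminant $4+27t^{22}$ has simple roots. In the coordinate $u=1/t$, the
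minimal equation is $y^2=x^3+u^8x+u$, so the fiber at infinity has type $II$.
The Euler number is $24$, and $Y$ is a K3 surface.

Let $\zeta=e^{\pi i/11}$. The automorphism $(x,y,t)\mapsto(-x,iy,\zeta t)$
multiplies the holomorphic form $dx\wedge dt/y$ by $i\zeta$, a primitive
$44$th root of unity. Hence the transcendental lattice has rank at least
$\varphi(44)=20$, and $\rho(Y)=2$. The zero section and a fiber span a
unimodular lattice of rank two, which must be all of $\NS(Y)$. Therefore
$\MW(h)=0$.
\end{proof}

\subsection{Arbitrary Picard number}
A complex K3 surface is not uniruled, so it contains at most countably many
rational curves; see \cite[Chapter~13]{Huybrechts16}. For each horizontal
rational curve $C\subset Y$, let $h_C\colon\widetilde C\to\PP^1$ be the map
induced by $h$ on the normalization. The branch points of all the maps $h_C$
form a countable set $\Sigma\subset\PP^1$.

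\begin{proof}[Proof of Theorem~\ref{existence-thm}]
If $\rho\ge3$, let $n=\rho-1$ and choose $b\in\PP^1$ such that $h^{-1}(b)$ has
type $I_1$. If $\rho=2$, let $n=2$ and choose $b$ with $h^{-1}(b)$ smooth. Pick
$a\notin\Sigma\cup\{b\}$ with $h^{-1}(a)$ smooth. Let $f\colon\PP^1\to\PP^1$
be the cyclic cover of degree $n$ branched at $a$ and $b$, and let
$\pi\colon X\to\PP^1$ be the relatively minimal model of the pullback of $h$
along $f$.

A section of $\pi$ corresponds to a morphism $\sigma\colon\PP^1\to Y$ with
$h\circ\sigma=f$. Its image is a horizontal rational curve $C$, and $f$ factors
through $h_C$. So $h_C$ can be branched only at $a$ and $b$, and it is not
branched at $a$. Since $\PP^1\setminus\{b\}$ is simply connected, $h_C$ has
degree one. By Lemma~\ref{K3-lem}, $C$ is the zero section. Thus
$\MW(\pi)=0$.

The fiber of $\pi$ above $b$ has type $I_n$ if $\rho\ge3$, and is smooth if
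$\rho=2$. The remaining singular fibers of $\pi$ are $n$ copies of each
singular fiber of $h$ away from $b$, and these are irreducible. The Euler
numbers add up to $24n$, so $\chi=2n\ge4$ and $\kappa(X)=1$. Moreover
$\rho(X)=\rho$ by \eqref{eq:ST}, and $\delta(\pi)\le n/4<\chi/2+1$ by
\eqref{eq:In}. Theorem~\ref{criterion-thm}(2) completes the proof.
\end{proof}

\end{document}
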